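\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=1.1in]{geometry}
\usepackage[authoryear,round]{natbib}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}{Corollary}[section]
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{A Short Proof of Bayesian Sparsity Selection Consistency for High-dimensional Gaussian DAG Models with Multiplicative and Beta-mixture Priors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sparsity in the Cholesky factor of the precision matrix makes covariance estimation feasible when variables outnumber observations. The main theorem of Cao, Khare and Ghosh (arXiv:1903.03531) concerns a spike and slab prior on this factor and a multiplicative prior on its sparsity pattern. It states that the posterior probability of the true pattern tends to one. We give a short proof: one fractional moment bound covers every candidate parent set, and a geometric series finishes the argument. The full range of dimension, sparsity, signal strength and model size is retained. The original statement omits a restriction on two hyperparameters that its proof uses. We assume a weaker restriction and show that the statement is false without it. The same argument handles the beta-mixture prior and identifies its critical exponent.
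\end{abstract}

\section{Introduction}

A covariance matrix cannot be estimated well from fewer observations than variables unless it has some structure. When the variables are ordered, a natural choice is sparsity of $L$ in the modified Cholesky decomposition $\Omega=LD^{-1}L^\top$ of the precision matrix. The non-zero entries below the diagonal of $L$ are the edges of a directed acyclic graph (DAG). A Bayesian procedure has \emph{strong selection consistency} if the posterior probability of the true DAG tends to one.

\citet{CKGa} obtained this property for DAG-Wishart priors, and \citet{LLL} obtained it for an empirical prior with a fractional likelihood. \citet{CKGb}, abbreviated CKG below, treat the ordinary posterior under a spike and slab prior. On the graph they place the multiplicative prior of \citet{Tan} or the beta-mixture prior of \citet{CS}. Their proof treats supersets of the true parent set, subsets of it and incomparable sets separately. It uses perturbation bounds for inverse matrices and Schur complements, together with chi-square tail bounds.

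We know of no other proof for the multiplicative prior, but several methods exist for related models. \citet{YWJ} and \citet{LLL} rely on eigenvalue bounds that are uniform over sparse sets of predictors. \citet{ZC} construct local moves that increase the posterior. \citet{Rossell} integrates tail probabilities of Bayes factors, separately for models that do and do not contain the truth. \citet{NA} use the same normal--inverse-gamma score as CKG, with independent edges and bounded in-degree.

Our goal is a proof of the main theorem of CKG that needs no division of the models into cases and no estimate holding simultaneously for all candidate models. We bound each Bayes factor by a deterministic multiple of two random factors, one for the false parents and one for the omitted parents. The first is controlled by a beta integral and the second by a Laplace transform. H\"older's inequality joins the two, and the resulting bounds sum as a geometric series. Apart from textbook facts, we quote only the standard bound on the extreme singular values of a Gaussian matrix.

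The statement needs one correction. The assumptions listed in CKG allow an arbitrarily large slab variance and an arbitrarily small first beta parameter, and either can destroy consistency (Proposition~\ref{prop:needed}). We therefore add condition \eqref{eq:U} below, which is weaker than what the proof in CKG uses. Every other assumption of the main theorem is unchanged.

The ingredients have precedents. Summing fractional powers of integrated likelihood ratios is the method of \citet{Walker}, and \citet{MMW} combine fractional powers with H\"older's inequality in sparse regression. Comparing a model with the truth through their union is standard; see \citet{YWJ} and \citet{Rossell}. The latter also sums expectations model by model, and is the closest to our approach. The chi-square law of the projected signal under a Gaussian design is used by \citet{Wainwright}. Our contribution is to assemble these ideas into one bound for the ordinary posterior, and to compare the multiplicative prior directly with a product of beta moments.

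Sections~\ref{sec:prelim} and~\ref{sec:model} set up the model. Section~\ref{sec:main} states the main results, and Section~\ref{sec:beta} treats the beta-mixture prior. Proofs are in Section~\ref{sec:proofs}, and the main proof lies entirely within Section~\ref{sec:mainproof}. Section~\ref{sec:disc} is a brief discussion. All references to CKG are to the arXiv version of March 2019.

\section{Preliminaries}\label{sec:prelim}

\subsection{Gaussian DAG Models}

Every positive definite $p\times p$ matrix has a unique representation $\Omega=LD^{-1}L^\top$, with $L$ unit lower triangular and $D$ positive diagonal. A \emph{graph} $Z$ is a set of pairs $(i,j)$ with $1\le j<i\le p$, and $Z_j=\{i:(i,j)\in Z\}$ is the parent set of $j$. The Gaussian DAG model for $Z$ consists of the laws $N_p(0,\Omega^{-1})$ with $L_{ij}=0$ whenever $i>j$ and $(i,j)\notin Z$.

\subsection{Notations}

The data $\bm Y=(\bm Y_1,\dots,\bm Y_n)$ are i.i.d.\ $N_p(0,\Sigma_0)$, where $\Sigma_0^{-1}=\Omega_0=L_0D_0^{-1}L_0^\top$. The true graph $Z_0$ is the off-diagonal support of $L_0$. Put
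\[
d=\max_j|Z_{0j}|,\qquad s=\min_{(i,j)\in Z_0}|(L_0)_{ij}|.
\]
The definition of $s$ presupposes $d\ge1$, which we assume; see Remark~\ref{rem:empty} for the empty graph. As in CKG, $a_n\sim b_n$ for deterministic sequences means that $a_n/b_n$ has a finite positive limit.

Let $X$ be the $n\times p$ data matrix, $X_j$ its $j$th column, and $X_A$ the submatrix with columns in $A$. Let $P_A$ be the orthogonal projection onto the column space of $X_A$, which has dimension $|A|$ almost surely when $|A|\le n$. Norms are Euclidean. Since $L_0^\top\bm Y_1\sim N_p(0,D_0)$, for each $j$ and $T=Z_{0j}$ we have
\begin{equation}\label{eq:reg}
X_j=X_T\beta+e,\qquad e\sim N_n(0,\sigma^2I)\ \text{ independent of }X_{>j}=(X_{j+1},\dots,X_p),
\end{equation}
where $\beta=-((L_0)_{ij})_{i\in T}$ and $\sigma^2=(D_0)_{jj}$.

\subsection{Spike and Slab Prior on Cholesky Parameter}

Given $Z$ and $D$, the entries $L_{ij}$ with $(i,j)\in Z$ are independent $N(0,\tau^2D_{jj})$, and the other off-diagonal entries vanish. The $D_{jj}$ are independent with density proportional to $x^{-\lambda_1-1}e^{-\lambda_2/x}$. Here $\tau>0$ and $\lambda_1,\lambda_2\ge0$, so the improper cases are included.

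\section{Model Specification}\label{sec:model}

\subsection{Multiplicative Prior}

Draw independent weights $\omega_1,\dots,\omega_p\sim\mathrm{Beta}(\alpha_1,\alpha_2)$. Given the weights, include each edge $(i,j)$ independently with probability $\omega_i\omega_j$. Write $\pi(Z)$ for the resulting probability of $Z$. The next lemma bounds the prior odds edge by edge.

\begin{lemma}\label{lem:prior}
Let $c>2$ and $0<\alpha_1<c$, and let $\alpha_2/p^c$ be bounded away from zero. Put $K=(1+\alpha_2/\alpha_1)^2$. For all large $p$ and all graphs $Z$ and $Z_0$,
\[
\frac{\pi(Z)}{\pi(Z_0)}\le 2\,p^{-c|Z\setminus Z_0|}\,K^{|Z_0\setminus Z|}.
\]
\end{lemma}

\subsection{Hierarchical Model Formulation}

The hierarchical model draws $Z$ from $\pi$, then $(L,D)$ from the spike and slab prior, and then the observations from $N_p(0,(LD^{-1}L^\top)^{-1})$. For a column $j$ and a set $A\subseteq\{j+1,\dots,p\}$, define
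\[
a=\frac n2+\lambda_1,\qquad
\Delta_A=\det(I+\tau^2X_AX_A^\top),\qquad
Q_A=2\lambda_2+\min_\theta\Big\{\|X_j-X_A\theta\|^2+\frac{\|\theta\|^2}{\tau^2}\Big\}.
\]
The usual conjugate calculation gives the posterior.

\begin{lemma}\label{lem:post}
For any prior on graphs, $\pi(Z\mid\bm Y)\propto\pi(Z)\prod_jf_j(Z_j)$, where $f_j(A)=\Delta_A^{-1/2}Q_A^{-a}$.
\end{lemma}

\section{Model Selection Consistency}\label{sec:main}

We let $n\to\infty$ with $p\ge n$. The dimension, the true parameter and the hyperparameters may depend on $n$, while $\epsilon_0$, $c$ and $\kappa$ below are fixed. Convergence in probability refers to the true law.

\subsection{Assumptions}

The following are Assumptions 1--6 of CKG. The first three concern the true parameter and the others concern the prior.

\begin{assumption}
The eigenvalues of $\Omega_0$ lie in $[\epsilon_0,1/\epsilon_0]$, where $0<\epsilon_0\le1$.
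\end{assumption}

\begin{assumption}
$d\sqrt{(\log p)/n}\to0$.
\end{assumption}

\begin{assumption}
$d\log p=o(ns^2)$.
\end{assumption}

\begin{assumption}
The prior $\pi$ is restricted to graphs with $\max_j|Z_j|<R_n$, where $R_n\sim n/\log n$.
\end{assumption}

\begin{assumption}
$d=o(\tau^2\log p)$, and $\sqrt{n/\tau^2}=o\big(p^{(1-1/\kappa)c/2}\log n\big)$ for some $\kappa>1$.
\end{assumption}

\begin{assumption}
$0\le\lambda_1,\lambda_2<c$, $0<\alpha_1<c$ and $\alpha_2\sim\max\{p^c,d^{2c/(c-2)}\}$, where $c>2\kappa$ and $\kappa>1$.
\end{assumption}

The restriction in Assumption 4 leaves the prior odds between the remaining graphs unchanged. By Assumption 2, $Z_0$ is among them for large $n$. We also require
\begin{equation}\label{eq:U}
\log(1+\tau)+\log(1+1/\alpha_1)=o(ns^2).\tag{U}
\end{equation}

\begin{remark}
By Assumption 3, \eqref{eq:U} holds whenever $\tau$ and $1/\alpha_1$ are bounded by a power of $p$. It excludes no case treated by the argument in CKG. The proof of their Lemma 7.2 invokes $d\log(n\tau^2)=o(ns^2)$, and their Lemma 3.1 requires $p\ge4/\alpha_1$. Under Assumption 3, these two conditions imply \eqref{eq:U}.
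\end{remark}

\subsection{Posterior Ratio Consistency}

The two theorems in this section are Theorems 4.1 and 4.2 of CKG, with \eqref{eq:U} made explicit.

\begin{theorem}\label{thm:ratio}
For the multiplicative prior, Assumptions 1--6 and \eqref{eq:U} imply
\[
\max_{Z\ne Z_0}\frac{\pi(Z\mid\bm Y)}{\pi(Z_0\mid\bm Y)}\xrightarrow{P}0 .
\]
\end{theorem}

\begin{cor}
Under the same conditions, $Z_0$ is the unique posterior mode with probability tending to one.
\end{cor}

\subsection{Strong Model Selection Consistency}

\begin{theorem}\label{thm:strong}
For the multiplicative prior, Assumptions 1--6 and \eqref{eq:U} imply
\[
\pi(Z_0\mid\bm Y)\xrightarrow{P}1 .
\]
\end{theorem}

Condition \eqref{eq:U} cannot be dropped from either theorem, or even relaxed from $o(ns^2)$ to $O(ns^2)$. This is an instance of the phenomenon described by \citet{Bartlett}; see also \citet[Theorem 1]{Rossell}.

\begin{proposition}\label{prop:needed}
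Let $p=n$ and $D_0=I$. Let $(L_0)_{21}=-s$ be the only non-zero off-diagonal entry of $L_0$, where $0<s\le1$ and $\log n=o(ns^2)$, so that Assumptions 1--3 hold. If Assumptions 4--6 hold and $\log(\tau/\alpha_1^2)\ge ns^2$, then
\[
\frac{\pi(\emptyset\mid\bm Y)}{\pi(Z_0\mid\bm Y)}\xrightarrow{P}\infty .
\]
For example, one may take $s=1$ with $(\tau,\alpha_1)=(e^n,1)$ or $(\sqrt n,e^{-n})$.
\end{proposition}

\section{Results for Beta-mixture Prior}\label{sec:beta}

Now let the edges be independent $\mathrm{Bernoulli}(q)$ variables given $q\sim\mathrm{Beta}(h\alpha_1,h\alpha_2)$. With $N=\binom p2$,
\begin{equation}\label{eq:betamix}
\pi(Z)\propto B\big(h\alpha_1+|Z|,\ h\alpha_2+N-|Z|\big).
\end{equation}
CKG define the prior with $h=1$. However, the posterior formula in their Lemma 5.1, on which their analysis rests, corresponds to $h=p-1$. We treat both. Put
\[
c_*=c\quad\text{if }h=p-1,\qquad c_*=c-1\quad\text{if }h=1 .
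\]

\begin{theorem}\label{thm:beta}
Suppose that Assumptions 1--5 and \eqref{eq:U} hold, that $0\le\lambda_1,\lambda_2<c$ and $0<\alpha_1<c$, and that $\alpha_2\sim p^c$ or $\alpha_2$ is as in Assumption 6. If $c_*>2$, then the conclusions of Theorems~\ref{thm:ratio} and~\ref{thm:strong} hold for the prior \eqref{eq:betamix}.
\end{theorem}

\begin{proposition}\label{prop:beta}
If $c>0$ and $c_*<2$, there is a sequence of models that satisfies all other hypotheses of Theorem~\ref{thm:beta} and for which both conclusions fail.
\end{proposition}

Thus, for the posterior that CKG analyze, their Theorem 5.3 holds under \eqref{eq:U} in its full range $c>2$. Their Theorem 5.2, which asserts ratio consistency for every $c>0$, holds under \eqref{eq:U} for $c>2$ and is false for $c<2$. For $h=1$ the critical exponent is $3$. We make no claim at the boundary $c_*=2$.

\section{Proofs}\label{sec:proofs}

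Throughout, $n$ exceeds a threshold that does not depend on the column or on the candidate graph.

\subsection{Proof of Theorems \ref{thm:ratio} and \ref{thm:strong}}\label{sec:mainproof}

\begin{proof}[Proof of Lemma \ref{lem:prior}]
Let $g_j$ be the number of edges of $Z$ at vertex $j$, counting both parents and children, and put $w(Z)=\prod_jE\,\omega_j^{g_j}$. Absorbing $\omega_j^{g_j}$ into the beta density gives
\[
\pi(Z)=w(Z)\,E_Z\prod_{i>j,\ (i,j)\notin Z}(1-\omega_i\omega_j),
\]
where under $E_Z$ the $\omega_j$ are independent $\mathrm{Beta}(\alpha_1+g_j,\alpha_2)$. Their means $\bar\omega_j=(\alpha_1+g_j)/(\alpha_1+\alpha_2+g_j)$ satisfy
\[
K^{-1}\le\bar\omega_i\bar\omega_j\le(c+p)^2/\alpha_2^2\le p^{-c}
\]
for large $p$, because $2c-2>c$. Since $\prod(1-x_l)\ge1-\sum x_l$ for $x_l\in[0,1]$, and $\binom p2p^{-c}\le\frac12$,
\begin{equation}\label{eq:sandwich}
\tfrac12w(Z)\le\pi(Z)\le w(Z).
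\end{equation}
Adding an edge $(i,j)$ to any graph multiplies $w$ by $\bar\omega_i\bar\omega_j\in[K^{-1},p^{-c}]$. Passing from $Z_0$ to $Z$ one edge at a time therefore gives $w(Z)/w(Z_0)\le p^{-c|Z\setminus Z_0|}K^{|Z_0\setminus Z|}$. Now apply \eqref{eq:sandwich}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:post}]
The likelihood and the prior on $(L,D)$ factor over columns. With $A=Z_j$, $\theta=-(L_{ij})_{i\in A}$ and $x=D_{jj}$, the $j$th likelihood factor is proportional to $x^{-n/2}\exp\{-\|X_j-X_A\theta\|^2/(2x)\}$. Integrating against the priors of $\theta$ and then $x$ gives
\[
\Delta_A^{-1/2}\int_0^\infty x^{-a-1}e^{-Q_A/(2x)}\,dx=2^a\,\Gamma(a)f_j(A).\qedhere
\]
\end{proof}

We need one event, which involves only the true parent sets. Let $\mathcal E$ be the event that for every $j$, with $V=\{j\}\cup Z_{0j}$, the eigenvalues of $X_V^\top X_V/n$ lie in $[\epsilon_0/2,2/\epsilon_0]$. On $\mathcal E$, every column satisfies $\|X_j\|^2\le2n/\epsilon_0$.

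The singular values of an $n\times l$ standard Gaussian matrix, $l\le n$, all lie within $\sqrt l+x$ of $\sqrt n$ with probability at least $1-2e^{-x^2/2}$ \citep[Corollary 5.35]{Vershynin}. Apply this to $X_V((\Sigma_0)_{VV})^{-1/2}$ with $x=\sqrt n/5$. Since $d$ and $\log p$ are $o(n)$, Assumption 1 gives $P(\mathcal E^c)\le2pe^{-n/50}\to0$.

Fix a column $j$ and any $A\subseteq\{j+1,\dots,p\}$ with $|A|<R_n$. Write
\[
T=Z_{0j},\qquad U=A\cup T,\qquad k=|A\setminus T|,\qquad m=|T\setminus A|,\qquad r_V=\|(I-P_V)X_j\|^2 .
\]
Thus $A$ has $k$ false parents and omits $m$ true ones, and $|U|\le R_n+d=o(n)$. Define two random factors,
\[
F=(r_T/r_U)^a,\qquad G=\exp\{-\epsilon_0(r_A-r_U)/4\}\le1,
\]
and two deterministic ones,
\[
H=\exp\{2(2\lambda_2+\tau^{-2})/\epsilon_0\},\qquad M=(1+2n\tau^2/\epsilon_0)^{1/2}.
\]

\begin{lemma}\label{lem:bf}
On $\mathcal E$, $f_j(A)/f_j(T)\le HM^mFG$.
\end{lemma}

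\begin{proof}
Since $Q_A\ge r_A$,
\begin{equation}\label{eq:factor}
\frac{f_j(A)}{f_j(T)}\le
\Big(\frac{\Delta_T}{\Delta_U}\Big)^{1/2}
\Big(\frac{\Delta_U}{\Delta_A}\Big)^{1/2}
\Big(\frac{Q_T}{r_T}\Big)^{a}\,F\,
\Big(\frac{r_U}{r_A}\Big)^{a}.
\end{equation}
Adding an index $i$ to a set $V$ multiplies $\Delta_V$ by
\begin{equation}\label{eq:rankone}
1+\tau^2X_i^\top(I+\tau^2X_VX_V^\top)^{-1}X_i,
\end{equation}
which lies in $[1,M^2]$ on $\mathcal E$. So the first two factors in \eqref{eq:factor} are at most $1$ and $M^m$.

Let $\hat\beta$ be the least squares coefficient of $X_j$ on $X_T$. On $\mathcal E$ we have $r_T=\|X_j-X_T\hat\beta\|^2\ge\frac12n\epsilon_0(1+\|\hat\beta\|^2)$. Taking $\theta=\hat\beta$ in the definition of $Q_T$ gives
\[
\frac{Q_T}{r_T}\le1+\frac{2\lambda_2+\|\hat\beta\|^2/\tau^2}{r_T}\le1+\frac{\log H}{n}.
\]
As $a\le n$, the third factor is at most $H$. Finally, $(r_U/r_A)^a\le\exp\{-a(r_A-r_U)/r_A\}\le G$, because $a\ge n/2$ and $r_A\le\|X_j\|^2\le2n/\epsilon_0$.
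\end{proof}

The next lemma is the main step. Its expectations are not restricted to $\mathcal E$.

\begin{lemma}\label{lem:moment}
Fix $t\in[2/3,1)$, and put $u=t^2$, $C=2/(1-t)$ and $\gamma=(1-t)\epsilon_0^2/32$. Then
\[
E[(FG)^u]\le C^ke^{-\gamma ns^2m}.
\]
\end{lemma}

\begin{proof}
Let $\nu=n-|U|$. By \eqref{eq:reg}, given $X_{>j}$, the variables $r_U/\sigma^2$ and $(r_T-r_U)/\sigma^2$ are independent $\chi^2_\nu$ and $\chi^2_k$. Replacing $\chi^2_k$ by the stochastically larger $\chi^2_{2k}$ and evaluating a beta integral, we get
\[
E[F^t]\le E\Big[\Big(1+\frac{\chi^2_{2k}}{\chi^2_\nu}\Big)^{ta}\Big]
=\prod_{i=0}^{k-1}\frac{\nu/2+i}{\nu/2-ta+i}
\le\Big(1-\frac{2ta}{\nu}\Big)^{-k}\le C^k,
\]
since $2ta/\nu\to t<1$ uniformly in $j$ and $A$.

To bound $E[G]$, let $\mu=(I-P_A)X_T\beta=(P_U-P_A)X_T\beta$. Then
\[
r_A-r_U=\|\mu+(P_U-P_A)e\|^2\ge\|\mu\|^2+2\mu^\top e .
\]
Since $\sigma^2\le(\Sigma_0)_{jj}\le1/\epsilon_0$, the Gaussian moment generating function gives
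\[
E[G\mid X_{>j}]\le\exp\Big\{-\frac{\epsilon_0}{4}\|\mu\|^2+\frac{\epsilon_0^2\sigma^2}{8}\|\mu\|^2\Big\}\le\exp\{-\epsilon_0\|\mu\|^2/8\}.
\]
Population regression on the variables in $A$ gives $X_T\beta=X_A\theta+\xi$, where $\theta$ is deterministic and $\xi\sim N_n(0,vI)$ is independent of $X_A$. Hence $\|\mu\|^2=\|(I-P_A)\xi\|^2$ has the law of $v\chi^2_{n-|A|}$. The residual variance $v$ is at most $\beta^\top(\Sigma_0)_{TT}\beta\le(\Sigma_0)_{jj}\le1/\epsilon_0$. Also $v=z^\top\Sigma_0z$ for a vector $z$ that agrees with $\beta$ on $T\setminus A$, so $v\ge\epsilon_0ms^2$. Using $|A|\le n/2$ and $\log(1+x)\ge x/2$ on $[0,1]$, we obtain
\[
E[G]\le(1+\epsilon_0v/4)^{-(n-|A|)/2}\le\exp\{-\epsilon_0^2ns^2m/32\}.
\]
Finally, $G\le1$ and $u/(1-t)\ge1$. H\"older's inequality with exponents $1/t$ and $1/(1-t)$ therefore yields
\begin{equation}\label{eq:holder}
E[(FG)^u]\le(E[F^t])^t\,(E[G])^{1-t},
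\end{equation}
and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:ratio} and \ref{thm:strong}]
Since $c>2$, we can choose $t\in[2/3,1)$ so that $u=t^2$ satisfies $cu>2$. Put
\[
W_j(A)=Hp^{-ck}(KM)^mFG,\qquad W=\sum_j\ \sum_{A\ne Z_{0j},\ |A|<R_n}W_j(A).
\]
A column with $Z_j=Z_{0j}$ has Bayes factor $1$. So Lemmas~\ref{lem:prior}, \ref{lem:post} and~\ref{lem:bf} give, on $\mathcal E$,
\begin{equation}\label{eq:odds}
\sum_{Z\ne Z_0}\frac{\pi(Z\mid\bm Y)}{\pi(Z_0\mid\bm Y)}
\le2\Big\{\prod_j\Big(1+\sum_{A\ne Z_{0j},\ |A|<R_n}W_j(A)\Big)-1\Big\}\le2(e^W-1).
\end{equation}
By Assumptions 3 and 6 and \eqref{eq:U}, both $\log p$ and $\log(KM)$ are $o(ns^2)$. Hence $(KM)^ue^{-\gamma ns^2}\le p^{-cu}$, and Lemma~\ref{lem:moment} gives
\[
E[W_j(A)^u]\le H(Cp^{-cu})^{k+m}.
\]
In each column, at most $p^{k+m}/k!$ sets $A$ have given values of $k$ and $m$. Since $x\mapsto x^u$ is subadditive,
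\begin{equation}\label{eq:sum}
E[W^u]\le Hp\sum_{(k,m)\ne(0,0)}(Cp^{1-cu})^{k+m}=O(Hp^{2-cu}).
\end{equation}
Assumption 5 gives $\tau^{-2}=o(\log p)$, so $H=p^{o(1)}$ and the right side tends to zero. By Markov's inequality, $W\to0$ in probability. As $P(\mathcal E)\to1$, the left side of \eqref{eq:odds} also tends to zero in probability. It dominates the maximum in Theorem~\ref{thm:ratio} and equals $1/\pi(Z_0\mid\bm Y)-1$, so both theorems follow.
\end{proof}

\begin{remark}\label{rem:empty}
The proof also covers $Z_0=\emptyset$, with the conditions involving $s$ deleted. In that case $m=0$ and $Q_T/Q_A\le(2\lambda_2+r_T)/(2\lambda_2+r_A)\le r_T/r_A$. So Lemma~\ref{lem:bf} holds with $H=1$, without the event $\mathcal E$.
\end{remark}

\subsection{Proof of Theorem \ref{thm:beta}}

We repeat the argument and keep two factors that were discarded: the $1/k!$ in the count of parent sets, and the first factor $J=(\Delta_T/\Delta_U)^{1/2}$ in \eqref{eq:factor}.

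By \eqref{eq:betamix}, adding an edge to a graph with $l$ edges multiplies its prior probability by
\begin{equation}\label{eq:step}
\frac{h\alpha_1+l}{h\alpha_2+N-l-1}.
\end{equation}
A deletion therefore multiplies it by at most $K'=(\alpha_2+p^2)/\alpha_1$. Let $k_j=|Z_j\setminus Z_{0j}|$ and $m_j=|Z_{0j}\setminus Z_j|$, and fix $b\in(2,c_*)$. Pass from $Z_0$ to $Z$ by making the deletions first and then the additions in rounds. Round $i$ adds one parent to each column with $k_j\ge i$. During that round $l\le p(d+i)$, so \eqref{eq:step} is at most $p(c+d+i)/(h\alpha_2)\le i\,d\,p^{-b}$. Hence
\[
\frac{\pi(Z)}{\pi(Z_0)}\le\prod_jk_j!\,(dp^{-b})^{k_j}(K')^{m_j}.
\]

Next, \eqref{eq:rankone} is at least $\tau^2\|(I-P_V)X_i\|^2$. Given $X_V$, this lower bound has the law of $\tau^2v\chi^2_{n-|V|}$ for a conditional variance $v\ge\epsilon_0$. For $V\subset U$, the reciprocal of \eqref{eq:rankone} thus has conditional mean at most
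\[
\frac{1}{\epsilon_0\tau^2(n-|V|-2)}\le d^{-2},
\]
because $n\tau^2/d^2=(\tau^2\log p)\cdot n/(d^2\log p)\to\infty$. Adding the $k$ elements of $U\setminus T$ one at a time gives $E[J^2]\le d^{-2k}$, and so $E[J^t]\le d^{-tk}$.

The variable $J$ is a function of $X_{>j}$, while the conditional law of $F$ does not depend on $X_{>j}$. So $J$ and $F$ are independent, and \eqref{eq:holder} with $JF$ in place of $F$ gives
\[
E[(JFG)^u]\le d^{-uk}C^ke^{-\gamma ns^2m}.
\]
Choose $t$ with $bu>2$, and redefine $W_j(A)=Hk!\,(dp^{-b})^k(K'M)^mJFG$. Then \eqref{eq:odds} still holds. Since $\log(K'M)=o(ns^2)$, we have $E[W_j(A)^u]\le k!\,H(Cp^{-bu})^{k+m}$. The factor $k!$ cancels against the count of parent sets, so \eqref{eq:sum} holds with $b$ in place of $c$. The proof ends as before.\qed

\subsection{Proof of Propositions \ref{prop:needed} and \ref{prop:beta}}

\begin{proof}[Proof of Proposition \ref{prop:needed}]
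Take $j=1$ and $T=\{2\}$. Then $r_T$ is $\chi^2_{n-1}$, and $r_\emptyset-r_T=(s\|X_2\|+g)^2$ with $g$ standard normal. Since $ns^2\to\infty$,
\[
\frac{Q_\emptyset}{Q_T}\le\frac{2\lambda_2+r_\emptyset}{2\lambda_2+r_T}\le\frac{r_\emptyset}{r_T}=1+(1+o_P(1))s^2 .
\]
Also $\Delta_T^{1/2}\ge\tau\|X_2\|$, and \eqref{eq:sandwich} gives $\pi(\emptyset)/\pi(Z_0)\ge K/2\ge\alpha_1^{-2}$. Therefore
\[
\frac{\pi(\emptyset\mid\bm Y)}{\pi(Z_0\mid\bm Y)}\ge\frac{\tau}{\alpha_1^2}\,\|X_2\|\exp\{-(\tfrac12+o_P(1))ns^2\}\xrightarrow{P}\infty.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:beta}]
Take $p=4\lceil e^{\sqrt n}\rceil$, so that $n=p^{o(1)}$. Let $\tau=1$, $\lambda_1=\lambda_2=0$, $\alpha_1=c/2$, $\alpha_2=p^c$ and $D_0=I$. Let $Z_0$ be a perfect matching of the first $p/2$ vertices, with the corresponding entries of $L_0$ equal to $1/2$. Then $d=1$, and all the required hypotheses hold.

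We first find a large spurious correlation; much finer results of this kind are in \citet{CJ}. The last $p/2$ columns of $X$ are independent standard Gaussian vectors. By rotation invariance, the squared cosines $\rho_{ij}^2$ between them are pairwise independent $\mathrm{Beta}(\frac12,\frac{n-1}2)$ variables, whose density is at least $\frac12(1-x)^{n/2}$. Fix $\eta$ with $\max\{c_*,1\}<\eta<2$, and put $x_0=2\eta(\log p)/n$. Integrating over $[x_0,x_0+1/n]$ gives $P(\rho_{ij}^2\ge x_0)\ge p^{-\eta-o(1)}$. The expected number of such pairs therefore diverges, and its variance is at most its mean. By Chebyshev's inequality, such a pair $i>j$ exists with probability tending to one.

For that pair, on $\mathcal E$,
\[
\frac{f_j(\{i\})}{f_j(\emptyset)}
=(1+\|X_i\|^2)^{-1/2}\Big(1-\frac{\rho_{ij}^2\|X_i\|^2}{1+\|X_i\|^2}\Big)^{-n/2}\ge p^{\eta-o(1)}.
\]
By \eqref{eq:step} with $l=p/4$, the prior odds of $Z_0\cup\{(i,j)\}$ against $Z_0$ are of order $p^{-\max\{c_*,1\}}$. Its posterior odds against $Z_0$ thus tend to infinity in probability.
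\end{proof}

\section{Discussion}\label{sec:disc}

Lemma~\ref{lem:moment} makes a case analysis unnecessary. Each false parent contributes a constant factor, which the prior absorbs. Each omitted parent contributes a factor $e^{-\gamma ns^2}$, however many false parents are present. The power must be below one, since $E[F]$ is infinite when $k\ge1$, and the strict inequality $c>2$ leaves room for such a power.

The proof of Theorems~\ref{thm:ratio} and~\ref{thm:strong} also uses less than was assumed. Besides Assumptions 1 and 6 and \eqref{eq:U}, it needs only
\[
d<R_n=o(n),\qquad \log p=o(n\min\{1,s^2\}),\qquad \tau^2\log p\to\infty .
\]
In particular, the square-root restriction on $d$ in Assumption 2, the factor $d$ in Assumptions 3 and 5, and the second half of Assumption 5 can all be removed.

\end{document}
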